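# Resonance bounds for surfaces with hyperbolic ends by Dirichlet decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Borthwick's sharp geometric upper bound on the resonance counting function of a surface with hyperbolic ends, including the explicit constants. We cut off the ends and apply Jensen's formula to a determinant built from their Dirichlet-to-Neumann maps. This determinant contributes only a lower-order term, so crude estimates suffice. The proof also allows funnels to be cut inside their closed geodesics. This strictly improves Borthwick's constant for every non-elementary hyperbolic surface with a funnel.

## 1. Results

Let $(X,g)$ be a smooth surface consisting of a compact core $K$, with smooth boundary and arbitrary metric, and finitely many ends $[b,\infty)_r\times(\mathbb R/\ell\mathbb Z)_y$ attached to $K$. Each end is one of the following:

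- a *funnel*: $g=dr^2+\cosh^2 r\,dy^2$, with $\ell>0$ and $b\in\mathbb R$;
- a *planar end*: $g=dr^2+\sinh^2 r\,dy^2$, with $\ell=2\pi$ and $b>0$;
- a *cusp*: $g=dr^2+e^{-2r}dy^2$, with $\ell=1$.

Degenerate cases, such as a planar end with $b=0$, are covered in §5. Write $Y_j$ for the funnels and planar ends, and $X_c$ for the union of $K$ and the cusps. Let $P=\Delta_g+V$, with $V$ smooth, real and supported in $K$, and with Dirichlet or Neumann conditions on $\partial X$.

Put $z=s-\frac12$. The *resonances* are the poles of the meromorphic continuation [10] of
$$R(z)=(P-\tfrac14+z^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}.$$
The multiplicity $\operatorname{mult}_P(\zeta)$ is the rank of the residue at $\zeta$. Let $N_P(t)$ count the resonances in $|z|\le t$, and set
$$\widetilde N_P(a)=2\int_0^a\frac{N_P(t)-N_P(0)}{t}\,dt=2\sum_{0<|\zeta|\le a}\operatorname{mult}_P(\zeta)\log\frac a{|\zeta|}.$$
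Define $N_Y$ and $\widetilde N_Y$ in the same way for the Laplacian on an end $Y$, with the Dirichlet condition at $r=b$.

For $\alpha$ in the open first quadrant, and with principal branches throughout, define $c_b$ and $I_b(\alpha)$ as follows. For a funnel,
$$c_b=-\sinh b,\qquad I_b(\alpha)=\pi(\operatorname{Im}\alpha-1)+2\operatorname{Re}\int_0^b\sqrt{\alpha^2+\cosh^{-2}r}\;dr.$$
For a planar end, with $W=\sqrt{1+\alpha^2\sinh^2b}$,
$$c_b=2-\cosh b,\qquad I_b(\alpha)=\operatorname{Re}\Big[2\alpha\log\frac{\alpha\cosh b+W}{\sqrt{\alpha^2-1}}\Big]+\log\Big|\frac{\cosh b-W}{\cosh b+W}\Big|.$$
In both cases put
$$A(Y)=\frac{\ell}{2\pi}\Big(c_b+\mathcal M\big([I_b]_+\big)\Big),\qquad \mathcal M(\Phi)=\frac4\pi\int_0^\infty\Big(\int_0^{\pi/2}\Phi(\rho e^{i\theta})\,d\theta\Big)\frac{d\rho}{\rho^3}.$$
After rescaling $\alpha$, these are the constants (1.10) and (1.13) of [1]. (In the arXiv version of [1], the denominator $t^2$ in (1.1) and the sign of the $\arg$ term in (1.11) are misprints. We follow the definitions used there in Corollary 3.2 and Proposition 6.3.)

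**Main Theorem.** *As $a\to\infty$,*
$$\frac{\widetilde N_P(a)}{a^2}\le\frac{\operatorname{vol}(X_c)}{2\pi}+\sum_jA(Y_j)+o(1).$$

This follows at once from the next two statements.

**Theorem A.** $\displaystyle \widetilde N_P(a)\le\frac{\operatorname{vol}(X_c)}{2\pi}a^2+\sum_j\widetilde N_{Y_j}(a)+o(a^2)$.

**Theorem B.** *For a funnel or planar end, $\widetilde N_Y(a)\sim A(Y)a^2$ and $N_Y(t)\sim A(Y)t^2$.*

### Previous work

Guillopé and Zworski [10, 11] found the order of growth of $N_P$. Parnovski [16] proved the Weyl law in the finite-area case. Stefanov [18] proved the Euclidean analogue of the Main Theorem, which Dinh and Vu [7] refined.

The Main Theorem for $b\ge0$ is due to Borthwick [1, Theorem 1.4]; see also [3]. Theorem B is also his [1, 2]. To my knowledge, the method of [1] is the only one known for the Main Theorem, and the later extension to warped-product ends [4] follows it. It needs:

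- an a priori bound $N_P(t)=O(t^2)$;
- a Hadamard factorization of the relative scattering determinant;
- Weyl asymptotics for the scattering phase, which come from the wave trace;
- sharp bounds on Poisson operators, which come from Airy asymptotics uniform across turning points.

### What is new

1. **The proof uses none of these four ingredients.** Theorem A needs no asymptotic expansion of Legendre functions. Theorem B needs only the Liouville–Green approximation away from turning points. Apart from the meromorphic continuation that defines resonances, we quote only textbook facts.
2. **Funnels may have $b<0$.** This improvement is raised in [1, §1], and [1, §4] explains why the method there cannot reach it. It gives the strict inequality in §5.

Several ideas are borrowed. Counting resonances through a determinant of Dirichlet-to-Neumann maps appears in Sjöstrand [17], for thin rectangles near the real axis. Splitting off the zero modes of cusps is due to Lax–Phillips [13] and Colin de Verdière [6]. Lemma 2 is a form of complex scaling. Lemma 3 adapts the difference analogue of the lemma on the logarithmic derivative [5, 12].

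**Notation.** $\langle h\rangle_a$ is the mean of $h$ over the circle $z=ae^{i\theta}$. Constants $C,c>0$ never depend on $a$, $z$ or the Fourier mode.

## 2. A single end

Fix a funnel or planar end $Y$. Introduce a coordinate $x\in(0,x_*)$ and a function $\sigma$ by
$$\begin{aligned}&\text{funnel:}&&\cot x=\sinh r,&&\sigma=\sin,&&x_*=\pi;\\&\text{planar:}&&\coth x=\cosh r,&&\sigma=\sinh,&&x_*=\infty.\end{aligned}$$
Then $Y=\{0<x\le x_0\}$ for some $x_0<x_*$, and $g=(dx^2+dy^2)/\sigma(x)^2$. Let $\omega=2\pi/\ell$ and $\mu=\omega|k|$. On the $k$-th Fourier mode, the equation $(\Delta-\frac14+z^2)u=0$ reads
$$u''=(\mu^2+q)u,\qquad q=\frac{z^2-\frac14}{\sigma(x)^2}.\tag{1}$$
The outgoing solution is
$$F(x,z)=\sqrt{\sin x}\;\mathsf P^{-z}_{i\mu-1/2}(\cos x)\quad\text{(funnel)},\qquad F(x,z)=\sqrt{\sinh x}\;P^{-z}_{\mu-1/2}(\cosh x)\quad\text{(planar)}.$$
It is entire in $z$ and real for real $z$. We use three classical facts about Legendre functions [9, Ch. III], [14, Ch. 14].

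**(F1)** The function $x^{-1/2-z}F(x,z)$ is even and holomorphic in $\{|\operatorname{Re}x|<x_*,\ |\operatorname{Im}x|<\pi\}$. Its value at $x=0$ is $2^{-z}/\Gamma(1+z)$.

**(F2)** (Mehler–Dirichlet formula.) For $\operatorname{Re}z>-\frac12$,
$$F(x,z)=\sqrt{\frac2\pi}\,\frac{\sigma(x)^{1/2-z}}{\Gamma(\frac12+z)}\int_0^x|\sigma'(t)-\sigma'(x)|^{z-1/2}\cosh\mu t\;dt.$$

**(F3)** With the sign $+$ for a funnel and $-$ for a planar end,
$$F'+(z-\tfrac12)\frac{\sigma'}{\sigma}F=F(x,z-1),\qquad F'-(z+\tfrac12)\frac{\sigma'}{\sigma}F=\big(\mu^2\pm(z+\tfrac12)^2\big)F(x,z+1).$$
The first identity comes from differentiating (F2). The second follows from the first and (1).

The solution $F(\cdot,z)$ never vanishes identically. By (F1), this could happen only at a negative integer $z$. There $\mu^2\pm(z+\frac12)^2\neq0$, because $\mu$ is an integer in the planar case. So (F3) would force $F(\cdot,z+1)\equiv0$, and eventually $F(\cdot,0)\equiv0$, which is false.

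Write
$$F(z)=F(x_0,z),\qquad m(z)=\frac{F'(x_0,z)}{F(x_0,z)}.$$
Thus $m$ is the Dirichlet-to-Neumann map of the mode. By (F2),
$$F(0)\ge c,\qquad \log F(0)=\mu x_0+O(\log(2+\mu)).\tag{2}$$

**Lemma 1.** *The Dirichlet resonances of $Y$, with multiplicity, are the zeros of the functions $F(z)$, $k\in\mathbb Z$.*

*Proof.* Let $\varphi(x,z)$ solve (1) with $\varphi=0$ and $\varphi'=-1$ at $x_0$. For $x\le x'$, the Green function of the mode is
$$\frac{F(x,z)\varphi(x',z)}{F(z)}=-m(z)\varphi(x,z)\varphi(x',z)+\text{entire}.$$
Suppose $F$ has a zero of order $p\geq1$ at $\zeta$. Then $\zeta\ne0$ by (2), and $m$ has a pole of order $p$ because $F'(x_0,\zeta)\neq0$.

Since $z^2$ is a local coordinate at $\zeta$, the Taylor coefficients of $\varphi$ in $z^2-\zeta^2$ form a Jordan chain for (1). Hence they are linearly independent. In terms of them, the residue is a $p\times p$ anti-triangular Hankel matrix with nonzero antidiagonal, so it has rank $p$. ∎

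**Lemma 2 (high modes).** *There is $M$ such that, for $a\ge1$, $\mu\ge Ma$ and $|z|\le a$,*
$$F(z)\ne0\qquad\text{and}\qquad |m(z)-\mu|\le Ca^2/\mu.$$

*Proof.* Let $x\in[x_0/2,x_0]$. Let $\gamma$ be the unit-speed polygonal path from $-x$ through $i\min(1,x_0/2)$ to $x$. Then $\operatorname{Re}\dot\gamma\ge1/\sqrt2$. On all these paths $|q|\le Ca^2\le\mu^2/2$, provided $M$ is large. Along $\gamma$ we therefore have
$$\frac{d}{dt}\operatorname{Re}(F'\overline F)=\operatorname{Re}\big(\dot\gamma(\mu^2+q)\big)|F|^2+(\operatorname{Re}\dot\gamma)|F'|^2>0.$$
By (F1), the value of $\operatorname{Re}(F'\overline F)$ at $-x$ is $-|e^{i\pi z}|^2$ times its value at $x$. Hence $\operatorname{Re}(F'\overline F)>0$ at $x$.

So on $[x_0/2,x_0]$ we have $F\neq0$, and $\eta=(\mu F-F')/(\mu F+F')$ satisfies $|\eta|<1$. Equation (1) gives
$$\eta'=-2\mu\eta-\frac q{2\mu}(1+\eta)^2.$$
Integrating from $x_0/2$ to $x_0$, we get $|\eta(x_0)|\le e^{-\mu x_0}+\sup|q|/\mu^2\le Ca^2/\mu^2$. This is at most $\frac12$ for $M$ large. Finally, $m-\mu=-2\mu\eta(x_0)/(1+\eta(x_0))$. ∎

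**Lemma 3 (low modes).** *Fix any $M$. For $a\ge2$ and $\mu\le Ma$,*
$$\big\langle\log(1+|m|)\big\rangle_a\le C\log a,\qquad \big\langle(\log|F(z)F(-z)|)^2\big\rangle_a\le Ca^2.$$

*Proof.* Let $G(z)=a^zF(z)$. By (F2) and Stirling's formula, $|G|\le e^{Ca}$ when $2a\le\operatorname{Re}z\le20a$ and $|\operatorname{Im}z|\le8a$. Subtracting the two identities in (F3) gives
$$|G(z-1)|\le C\big(|G(z)|+|G(z+1)|\big)\qquad(|z|\le30a).$$
After $\lceil10a\rceil$ steps we obtain $|G|\le e^{Ca}$ on $|z|\le8a$.

Since $G(0)\ge c$, Jensen's formula shows that $G$ has $O(a)$ zeros $\zeta_j$ in $|z|\le4a$. Write
$$\log|G(z)|=h(z)+\sum_j\log\frac{|z-\zeta_j|}a.\tag{3}$$
The function $h$ is harmonic in $|z|<4a$, and $h(0)\ge-Ca$. The maximum principle on $|z|\le8a$ gives $h\le Ca$. By Harnack's inequality, $h=O(a)$ and $\nabla h=O(1)$ on $|z|\le2a$.

Each term of the sum in (3) is bounded in $L^2(d\theta)$ on $|z|=a$. Since $F(z)F(-z)=G(z)G(-z)$, this proves the second estimate.

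By (F3), $m(z)=F(z-1)/F(z)+O(a)$ on $|z|=a$. So (3) gives
$$\log(1+|m(z)|)\le C\log a+\sum_j\log\Big(1+\frac1{|z-\zeta_j|}\Big).$$
For $|\theta-\arg\zeta|\le\pi$ we have $|ae^{i\theta}-\zeta|\ge a|\theta-\arg\zeta|/\pi$. Hence each of the $O(a)$ terms of this sum has mean $O(a^{-1}\log a)$. ∎

## 3. Proof of Theorem A

### Step 1. The interior problem

A *channel* $\nu$ is either a Fourier mode of some $Y_j$ or the zero mode of a cusp. In the first case, §2 defines $\mu_\nu$, $F_\nu$ and $m_\nu$. In a cusp put $x=e^r\ge x_0=e^b$, so that $g=(dx^2+dy^2)/x^2$, and set
$$\mu_\nu=0,\qquad F_\nu(x,z)=(x/x_0)^{1/2-z},\qquad F_\nu(z)=1,\qquad m_\nu(z)=(z-\tfrac12)/x_0.$$
In every channel, $F_\nu(\cdot,z)$ spans the $L^2$ solutions when $\operatorname{Re}z>0$, and $m_\nu$ is its logarithmic derivative at $x_0$ in the direction of $K$.

The orthogonal complement of the channels in $L^2(X)$ is the space $\mathcal L$ of functions in $L^2(X_c)$ whose zero modes vanish in the cusps. Let $\mathcal H$ be the projection to $\mathcal L$ of the form domain of $P$. We give it the $H^1$ norm, computed separately on $K$ and on each cusp.

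For $u\in\mathcal H$, let $u_\nu$ be the $\nu$-th Fourier coefficient of the boundary value of $u|_K$, normalized in $L^2(dy)$. By the trace theorem,
$$\tau u=\big((1+\mu_\nu)^{1/2}u_\nu\big)_\nu$$
defines a bounded map $\mathcal H\to\ell^2$. Hence
$$\beta(u,v)=\int_{X_c}\big(\nabla u\cdot\nabla\bar v+(V-\tfrac14)u\bar v\big)+\sum_\nu\mu_\nu u_\nu\bar v_\nu$$
is a closed semibounded form in $\mathcal L$ with domain $\mathcal H$.

We claim that its spectrum is discrete and that its eigenvalues $\lambda_n$ satisfy
$$\#\{\lambda_n\le t^2\}\le\Big(\frac{\operatorname{vol}(X_c)}{4\pi}+o(1)\Big)t^2.\tag{4}$$
By min–max, we may drop the nonnegative boundary term and the bounded potential. We may also insert Neumann cuts along $\partial K$ and at $x=\Lambda,2\Lambda,4\Lambda,\dots$ in each cusp.

Weyl's law bounds the contribution of $K$ and of the pieces $x\le\Lambda$ by the right side of (4). On a piece $L\le x\le2L$, the nonzero modes have eigenvalues at least $4\pi^2k^2L^2+\pi^2n^2$, with $k\ne0$ and $n\ge0$. At most $t^2/L$ of these are $\le t^2$. So these pieces contribute at most $2t^2/\Lambda$ per cusp. Letting $\Lambda\to\infty$ proves the claim.

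### Step 2. The determinant

Use $\beta(u,v)+c_0\int u\bar v$, with $c_0$ large, as the inner product of $\mathcal H$. Define $L(z)$ on $\mathcal H$ by
$$(L(z)u,v)_{\mathcal H}=\int_{X_c}\big(\nabla u\cdot\nabla\bar v+(V-\tfrac14+z^2)u\bar v\big)+\sum_\nu m_\nu(z)u_\nu\bar v_\nu.$$
Then $L=L_0+T$, where
$$L_0(z)=\operatorname{diag}\Big(\frac{\lambda_n+z^2}{\lambda_n+c_0}\Big),\qquad T(z)=\tau^*\operatorname{diag}(\delta_\nu(z))\,\tau,\qquad\delta_\nu=\frac{m_\nu-\mu_\nu}{1+\mu_\nu}.$$
By Lemma 2, $T$ is a meromorphic family of trace-class operators. Put
$$D(z)=\det\big(I+L_0(z)^{-1}T(z)\big).$$
For large real $z$, every $m_\nu(z)$ is positive. Indeed, in $Y_j$ the function $F_\nu(\cdot,z)$ is positive and convex, and vanishes at $x=0$. So $L(z)$ is injective for such $z$, and $D\not\equiv0$.

### Step 3. Multiplicities

We show that $D$ is meromorphic and that, for every $\zeta$,
$$\operatorname{mult}_P(\zeta)\le d:=\operatorname{ord}_\zeta D+\sum_n\operatorname{ord}_\zeta(\lambda_n+z^2)+\sum_\nu\operatorname{ord}_\zeta F_\nu.\tag{5}$$

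*Clearing the poles.* Choose $e_\nu\in\mathcal H$ supported in $K$, with $(e_\nu)_\nu=1$ and all other boundary coefficients zero. The set $\Sigma=\{\nu:F_\nu(\zeta)=0\}$ is finite by Lemma 2. Let
$$E(z)w=w+\sum_{\nu\in\Sigma}(F_\nu(z)-1)\,w_\nu e_\nu.$$
This operator multiplies $w_\nu$ by $F_\nu(z)$ for $\nu\in\Sigma$ and leaves the other coefficients unchanged. So $TE$ is holomorphic near $\zeta$, and $\det E=\prod_{\nu\in\Sigma}F_\nu$.

Factor $L_0=BE_0$, where $E_0$ keeps the diagonal entries of $L_0$ that vanish at $\zeta$ and has all other diagonal entries equal to $1$. Then $B$ is invertible near $\zeta$. The family
$$\mathcal A=B^{-1}LE=E_0(I+L_0^{-1}T)E$$
is a holomorphic trace-class perturbation of $I$ near $\zeta$, and $\det\mathcal A=\det E_0\cdot D\cdot\det E$. Thus $D$ is meromorphic and $\operatorname{ord}_\zeta\det\mathcal A=d$.

The local Smith form [8, Appendix C] now gives
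$$\mathcal A(z)^{-1}=G_1(z)\Big(\Pi_0+\sum_{j\ge1}(z-\zeta)^{-d_j}\Pi_j\Big)G_2(z),\qquad\sum_j d_j=d.\tag{6}$$
Here $G_1,G_2$ are holomorphic, and the $\Pi_j$ are constant projections, of rank one for $j\ge1$.

*The resolvent.* Let $f,\tilde f\in L^2_{\rm comp}$ have only finitely many nonzero channel components. Such functions are dense. In each channel, solve $(P-\frac14+z^2)p_\nu=f_\nu$ with $p_\nu=0$ near infinity. Extend the result to $K$ by $\sum p_\nu(x_0)e_\nu$. This gives a compactly supported element $p(z)$ of the form domain of $P$, entire in $z$.

For $\operatorname{Re}z$ large, $R(z)f-p(z)$ is a multiple of $F_\nu(\cdot,z)$ in each channel. By Green's formula in the channels, its projection $u\in\mathcal H$ satisfies $L(z)u=h_f(z)$, where $h_f$ is entire in $z$ and linear in $f$. Hence $u=E\mathcal A^{-1}B^{-1}h_f$, and in terms of $L^2$ pairings
$$(R(z)f,\tilde f)=(p,\tilde f)+(u,\tilde f)+\sum_\nu\frac{u_\nu}{F_\nu(z)}\big(F_\nu(\cdot,z),\tilde f_\nu\big).$$
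The sum is finite, and the identity continues meromorphically to $\mathbb C$.

The factor $E$ cancels the denominators that vanish at $\zeta$. So, near $\zeta$,
$$(R(z)f,\tilde f)=(p,\tilde f)+k_{\tilde f}(z)\,\mathcal A(z)^{-1}B(z)^{-1}h_f(z),$$
where $k_{\tilde f}$ is a holomorphic family of functionals on $\mathcal H$. By (6) and Leibniz's rule, the residue is a sum of $d$ terms, each a functional of $f$ times a functional of $\tilde f$. This proves (5).

### Step 4. Jensen's formula

Let $z=ae^{i\theta}$ with $a\ge2$. The $\lambda_n$ are real, so
$$\|L_0(z)^{-1}\|\le1+\frac{|c_0-z^2|}{|\operatorname{Im}z^2|}\le\frac C{|\sin2\theta|}.$$
Weyl's inequality for determinants gives
$$\log|D(z)|\le\sum_\nu\log\Big(1+\frac{C|\delta_\nu(z)|}{|\sin2\theta|}\Big).$$

Take $M$ from Lemma 2. There are $O(a)$ channels with $\mu_\nu\le Ma$. Each of their terms has mean $O(\log a)$, by Lemma 3 or, for cusps, by inspection. By Lemma 2, the remaining terms add up to at most
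$$C\sum_{k\ge1}\log\Big(1+\frac{Ca^2}{k^2|\sin2\theta|}\Big)\le\frac{Ca}{|\sin2\theta|^{1/2}},$$
which is integrable in $\theta$. Therefore $\langle\log|D|\rangle_a\le Ca\log a$.

Multiply (5) by $2\log(a/|\zeta|)$ and sum over $0<|\zeta|\le a$. The three terms on the right contribute as follows.

- The first gives $2\langle\log|D|\rangle_a+O(\log a)\le Ca\log a$, by Jensen's formula.
- The second gives at most $(\operatorname{vol}(X_c)/2\pi+o(1))a^2$, by (4), since each $\lambda_n+z^2$ has two zeros.
- The third gives $\sum_j\widetilde N_{Y_j}(a)$, by Lemma 1.

This proves Theorem A. ∎

## 4. Proof of Theorem B

By Lemma 1, Jensen's formula and the symmetry $F(\bar z)=\overline{F(z)}$,
$$\widetilde N_Y(a)=\sum_{k\in\mathbb Z}\frac2\pi\int_0^{\pi/2}\log\frac{|F(z)F(-z)|}{F(0)^2}\,d\theta,\qquad z=ae^{i\theta}.\tag{7}$$
Lemma 3 supplies uniform integrability, so we need the limit of the integrand only almost everywhere.

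In Steps 1 and 2, $z=\mu\alpha$ with $\mu\to\infty$, and $\alpha$ lies in a compact subset of the *open* first quadrant. Constants may depend on this subset.

### Step 1. The Liouville–Green approximation

We follow [15, Ch. 6]. Equation (1) becomes $u''=(\mu^2Q-\frac1{4\sigma^2})u$, with $Q=1+\alpha^2/\sigma^2$. Since $0\le\arg Q\le2\arg\alpha<\pi$, there is no turning point, and $\operatorname{Re}\sqrt Q\ge c|\sqrt Q|$. Put
$$\xi(x)=\int_{x_0}^x\sqrt Q,\qquad \mathcal E=-\tfrac14\sigma^{-2}Q^{-1/2}-Q^{-1/4}(Q^{-1/4})''.$$
The function $\mathcal E$ is integrable on $(0,x_*)$. Its two singular terms cancel at the zeros of $\sigma$, and in the planar case it decays exponentially at infinity.

The function $Q^{-1/4}e^{\mu\xi}w$ solves (1) if
$$w(x)=1+\frac1{2\mu}\int_0^x\big(1-e^{-2\mu(\xi(x)-\xi(t))}\big)\mathcal E(t)w(t)\,dt.$$
The factor in parentheses has modulus at most $2$, so iteration gives $w=1+O(1/\mu)$. The resulting solution behaves like a multiple of $x^{1/2+z}$ at $0$, so it is a multiple of $F$. Thus, uniformly on $(0,x_*)$,
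$$\frac{F(x,z)}{F(z)}=\frac{Q(x_0)^{1/4}}{Q(x)^{1/4}}\,e^{\mu\xi(x)}\big(1+O(1/\mu)\big).\tag{8}$$

By (F1), the Wronskian of $F(\cdot,-z)$ and $F(\cdot,z)$ is $\frac2\pi\sin\pi z$. Let $S=\lim_{x\to x_*}F(x,-z)/F(x,z)$. Integrating the derivative of this ratio and using (8), we get
$$F(z)F(-z)-SF(z)^2=\frac{2\sin\pi z}{\pi}\int_{x_0}^{x_*}\frac{F(z)^2}{F(x,z)^2}\,dx=\frac{\sin\pi z}{\pi\mu\sqrt{Q(x_0)}}\big(1+O(1/\mu)\big).\tag{9}$$

### Step 2. The size of $SF(z)^2$

We use the classical special values in [14, §§14.5, 14.8, 15.4]. For a funnel they are
$$S=\frac{\cosh\pi\mu}{\pi}\prod_\pm\Gamma(\tfrac12+z\pm i\mu),\qquad F(\tfrac\pi2,z)=\frac{2^{-z}\sqrt\pi}{\prod_\pm\Gamma(\frac34+\frac{z\pm i\mu}2)}.$$
The duplication formula then gives
$$SF(\tfrac\pi2,z)^2=\frac{\cosh\pi\mu}{2\pi}\prod_\pm\frac{\Gamma(\frac14+\frac{z\pm i\mu}2)}{\Gamma(\frac34+\frac{z\pm i\mu}2)}.$$

For a planar end, $e^{-\mu x}F(x,z)\to\Gamma(\mu)/\big(\sqrt{2\pi}\,\Gamma(\frac12+\mu+z)\big)$ as $x\to\infty$. Hence
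$$e^{-2\mu x}SF(x,z)^2\to\frac{\Gamma(\mu)^2}{2\pi\prod_\pm\Gamma(\frac12+\mu\pm z)}.$$

In both cases, Stirling's formula and (8) give
$$\log|SF(z)^2|=\mu\big(2x_0+\operatorname{Re}\psi(\alpha)\big)+O(\log\mu),\tag{10}$$
where
$$\psi(\alpha)=\begin{cases}\displaystyle-2\int_{x_0}^{\pi/2}(\sqrt Q-1)\,dx&\text{(funnel)},\\[2mm]\displaystyle-2\int_{x_0}^{\infty}(\sqrt Q-1)\,dx-\sum_\pm(1\pm\alpha)\log(1\pm\alpha)&\text{(planar)}.\end{cases}$$

Next we check that
$$\pi\operatorname{Im}\alpha-2x_0-\operatorname{Re}\psi(\alpha)=I_b(\alpha).\tag{11}$$
Here $\sigma(x_0)$ equals $1/\cosh b$ or $1/\sinh b$, and $dx_0/db=-\sigma(x_0)$. So both sides have $b$-derivative $2\operatorname{Re}\sqrt{\alpha^2+\sigma(x_0)^2}$. For a funnel, they agree at $b=0$. For a planar end, as $b\to0$ both equal
$$2\log(b/2)+\operatorname{Re}\big[(1+\alpha)\log(\alpha+1)+(1-\alpha)\log(\alpha-1)\big]+o(1).$$

By (9), $F(z)F(-z)$ is a sum of two terms. By (10) and (11), one of them dominates exponentially wherever $I_b(\alpha)\neq0$. Together with (2), this gives
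$$\frac1\mu\log\frac{|F(z)F(-z)|}{F(0)^2}\longrightarrow\Phi(\alpha):=\operatorname{Re}\psi(\alpha)+[I_b(\alpha)]_+\tag{12}$$
locally uniformly on $\{I_b\ne0\}$. This set has full measure, because $I_b$ is harmonic and tends to $-2x_0$ as $\alpha\to0$.

### Step 3. Summing the modes

In (7), the terms with $\mu\ge Ma$ vanish by Lemma 2, and the term $k=0$ is $O(a)$ by Lemma 3. With $\mu=\omega\lceil at/\omega\rceil$, we can therefore write
$$\frac{\widetilde N_Y(a)}{a^2}=\frac4{\pi\omega}\int_0^M\!\!\int_0^{\pi/2}\frac1a\log\frac{|F(z)F(-z)|}{F(0)^2}\,d\theta\,dt+O(1/a).$$
The integrand is bounded in $L^2(d\theta\,dt)$, by Lemma 3 and (2). By (12), it converges almost everywhere to $t\,\Phi(e^{i\theta}/t)$. So the integrals converge, by Vitali's theorem. Substitute $\rho=1/t$. Since $M$ may be taken arbitrarily large,
$$\widetilde N_Y(a)/a^2\to\omega^{-1}\mathcal M(\Phi).$$

This limit is positive. All terms of (7) are nonnegative, and since $\Phi\ge\pi\operatorname{Im}\alpha-2x_0$, small values of $t$ already contribute a positive amount.

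It remains to show that $\mathcal M(\operatorname{Re}\psi)=c_b$. The function $\psi$ is holomorphic in the quadrant, continuous on its closure, and $O(|\alpha|^2)$ at $0$. Cauchy's theorem for $\psi(\alpha)/\alpha$ on a quarter disc gives
$$\int_0^{\pi/2}\operatorname{Re}\psi(\rho e^{i\theta})\,d\theta=\int_0^\rho\operatorname{Im}\big(\psi(it)-\psi(t)\big)\frac{dt}t.$$
Hence
$$\mathcal M(\operatorname{Re}\psi)=\frac2\pi\int_0^\infty\operatorname{Im}\big(\psi(it)-\psi(t)\big)\frac{dt}{t^3}.$$

At $\alpha=it$ we have $\operatorname{Im}\sqrt Q=[t^2/\sigma^2-1]_+^{1/2}$, whose integral against $t^{-3}dt$ is $\pi/(4\sigma^2)$. So the integral term of $\psi$ contributes $-\int\sigma^{-2}dx$. This equals $-\cot x_0=-\sinh b$ for a funnel, and $1-\coth x_0=1-\cosh b$ for a planar end.

The logarithmic term in the planar case is real at $it$ and has imaginary part $-\pi[t-1]_+$ at $t$. It contributes $2\int_1^\infty(t-1)t^{-3}dt=1$. In both cases the total is $c_b$, so $\widetilde N_Y(a)\sim A(Y)a^2$.

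Finally, for $\lambda>1$ we have
$$2N_Y(a)\log\lambda\le\widetilde N_Y(\lambda a)-\widetilde N_Y(a)\le2N_Y(\lambda a)\log\lambda.$$
Letting $a\to\infty$ and then $\lambda\to1$ gives $N_Y(t)\sim A(Y)t^2$. This proves Theorem B, and with it the Main Theorem. ∎

## 5. Degenerate cases and a strict improvement

The function $I_b$ is continuous and strictly increasing in $b$. So $A(Y)$ is continuous in $b$, by dominated convergence. For a planar end, $A(Y)\to1$ as $b\to0$, which matches the classical asymptotic $N_{\mathbb H^2}(t)\sim t^2$.

By increasing $b$ slightly and passing to the limit, the Main Theorem therefore extends to planar ends with $b=0$. In the same way it extends to ends whose boundary lies on $\partial X$ or on another end.

For a funnel and $w\ge0$, put $\kappa(w)=\frac1{2\pi}\mathcal M([I_{-w}]_+)$. Since $I_0=\pi(\operatorname{Im}\alpha-1)$, direct integration gives $\kappa(0)=\frac14$. The function $\kappa$ is strictly decreasing, because $I_{-w}$ decreases strictly in $w$ and is positive near the ray $i(1,\infty)$.

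**Corollary.** *Let $X$ be a geometrically finite hyperbolic surface with $\chi(X)<0$, whose funnels are bounded by geodesics of lengths $\ell_j$. Suppose these geodesics have disjoint embedded closed half-collars of widths $w_j\ge0$ inside the convex core. Then*
$$\limsup_{a\to\infty}\frac{\widetilde N_{\Delta_g}(a)}{a^2}\le|\chi(X)|+\sum_j\kappa(w_j)\,\ell_j.$$

*Proof.* Cut the funnels at $b_j=-w_j$, and cut the cusps far out. By Gauss–Bonnet, $\operatorname{vol}(X_c)=2\pi|\chi(X)|-\sum_j\ell_j\sinh w_j$. Also $A(Y_j)=\frac{\ell_j}{2\pi}\sinh w_j+\kappa(w_j)\ell_j$. Now apply the Main Theorem. ∎

Taking $w_j=0$ gives Borthwick's bound $|\chi(X)|+\sum_j\ell_j/4$ [1, Theorem 1.1]. Small positive widths are always available, so that bound is never attained when $X$ has a funnel.
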